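# Spectra of polynomial vector fields: the hidden relations in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kudryashov and Ramírez proved by computer that the spectra of a quadratic vector field on $\mathbb C^2$ satisfy exactly one relation beyond four classical index theorems. We prove that in degree $n$ there are exactly $(n-1)^2$ independent further relations, and that there is no new index theorem. The count follows from a sharp algebraic independence theorem, which also holds in higher dimensions. For $n=2$ we replace the 996-term relation by a $3\times3$ determinant and show that the relations are sufficient for realization off an explicit locus. We also characterize the multipliers of arbitrary quadratic self-maps of $\mathbb P^2$ with simple fixed points, and show that they determine a generic map. No computer calculation is used.

## 1. Introduction

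### Setting

Let $m,n\ge2$ and $N=n^m$. Consider vector fields $v$ of degree $n$ on $\mathbb C^m$ whose top-degree part vanishes only at $0$ and whose $N$ zeros are simple. Let $\mathcal V_{m,n}$ be the variety of such fields together with an ordering $p_1,\dots,p_N$ of the zeros. It is irreducible, because the monodromy group of the hyperplane sections of an irreducible curve is the full symmetric group [ACGH, III.1].

The *spectrum* at $p_k$ is the list of the $m$ coefficients of the characteristic polynomial of $Dv(p_k)$. We will use the Euler–Jacobi formula [GH, Ch. 5]:
$$\sum_k \frac{h(p_k)}{\det Dv(p_k)}=0\qquad\text{if }\deg h<m(n-1).$$

For $m=2$, let $t_k,d_k$ be the trace and determinant at $p_k$. Let $(P_n,Q_n)$ be the top-degree part of $v$. In this case we also require $yP_n-xQ_n$ to have $n+1$ distinct roots on $\mathbb P^1$. In generic linear coordinates, the *characteristic numbers at infinity* $\lambda_1,\dots,\lambda_{n+1}$ are the residues of $F/G$, where
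$$F(w)=P_n(1,w),\qquad G(w)=wF(w)-Q_n(1,w).$$
The theorems of Euler–Jacobi, Camacho–Sad and Baum–Bott give the *classical relations*
$$\sum\frac1{d_k}=0,\quad \sum\frac{t_k}{d_k}=0,\quad \sum\lambda_j=1,\quad \sum\frac{t_k^2}{d_k}+\sum\frac1{\lambda_j}=(n+1)^2.\tag{1}$$

Let $\sigma_j$ be the elementary symmetric functions of the $\lambda$'s, put $\Lambda=\sigma_{n+1}$, and let
$$\mathcal A=\mathbb C[t_k,\ d_k^{\pm1},\ \sigma_1,\dots,\sigma_n,\ \Lambda^{\pm1}].$$
Let $I_n\subset\mathcal A$ be the prime ideal of all relations that hold on $\mathcal V_{2,n}$. Let $J_n\subset I_n$ be the ideal generated by (1).

### Previous results

- Kudryashov and Ramírez [KR] proved that $I_2$ is generated by $J_2$ and one polynomial $H$. This polynomial has 996 monomials and was found by computer elimination. They showed that it does not come from an index theorem. For $n\ge3$ they give a dimension count, which bounds the number of relations from below.
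- Ramírez [R] proved that $(t,d,\lambda)$ determines a generic quadratic field up to affine equivalence. He posed the realization problem and solved it for quadratic Hamiltonian fields. Llibre and Valls [LV] showed that for $n\ge3$ the spectra together with the *positions* of the zeros determine a generic field.
- Gorbovickis and Taflin [GT] proved the optimal independence theorem for multipliers of polynomial maps of $\mathbb C^m$ at cycles of period at least 4. Zeros of $v$ correspond to period 1, through the map $x\mapsto x+v(x)$.
- Guillot and Ramírez [GR] extended [KR] to quadratic self-maps of $\mathbb P^2$ with an invariant line. For general quadratic maps they left two problems open: to find the relations among the multipliers, and to find the number of conjugacy classes sharing generic multipliers. This number was known to be at most 240.

### New results

**Theorem 1.** *Let $m\ge2$ and $n\ge3$, or let $m=n=2$. Put $s=\binom{n+m}{m}-m-1$. The spectra at any $s$ of the zeros are $ms$ algebraically independent functions on $\mathcal V_{m,n}$. They determine a generic field up to finitely many affine classes, and every affine-invariant rational function is algebraic over them.*

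In the plane, $2s=n^2+3n-4$. Put $B=\mathbb C[t_1,d_1,\dots,t_s,d_s]$. Let $u_1,\dots,u_{(n-1)^2}$ be the list
$$t_k,\,d_k\ \ (s<k<N),\qquad \sigma_2,\dots,\sigma_{n-1},\ \Lambda .$$

**Theorem 2.** *Let $n\ge2$. The ideal $I_n/J_n$ has height exactly $(n-1)^2$ in the domain $\mathcal A/J_n$. There are $0\ne\Theta\in B$ and polynomials $H_i\in B[1/\Theta][u_1,\dots,u_i]$, monic in $u_i$, such that*
$$I_n=J_n+(H_1,\dots,H_{(n-1)^2})\quad\text{in }\mathcal A[1/\Theta].$$
*The first $(n-1)(n-2)$ of them involve only the finite spectra. No nonzero relation involves only the spectra of $s$ finite zeros.*

**Theorem 3.** *Let $n\ge3$. Let $f$ and $g$ be holomorphic on nonempty Zariski open subsets of $\mathbb C^2$ and $\mathbb C$; for example, let them be rational. Then $\sum f(t_k,d_k)+\sum g(\lambda_j)$ is constant on $\mathcal V_{2,n}$, where defined, if and only if*
$$f=c_0+\frac{c_1+c_2t+c_3t^2}{d},\qquad g=\frac{c_3}{\lambda}+c_4\lambda+c_5$$
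*for some constants $c_i$.*

For $n=2$ put
$$\tau=\tfrac14\sum t_k,\quad \delta=\tfrac18\sum d_k,\quad \kappa=\tfrac18\sum\frac{(t_k-\tau)^2}{d_k},\quad \mu=\tfrac18\sum\frac{(t_k-\tau)^3}{d_k},$$
$$\omega=\tfrac14\left(\Lambda^{-1}-8\kappa^2+36\kappa-27\right),$$
and
$$\Gamma=-\frac12\begin{vmatrix}2(\kappa-1)&\omega&-\tau\\ \omega&2\kappa^3&\mu\\ -\tau&\mu&2\delta\end{vmatrix}
=\delta\omega^2+\tau\mu\omega+(\kappa-1)\mu^2+\kappa^3\tau^2-4\kappa^3(\kappa-1)\delta .$$

**Theorem 4.** *(a) $I_2=J_2+(\Gamma)$. Thus $\Gamma=0$ is the hidden relation of [KR].*

*(b) Suppose that $(t,d,\lambda)$ has all $d_k,\lambda_j\neq0$, satisfies (1) and $\Gamma=0$, and has $(\delta,\kappa,\mu)\ne(0,0,0)$. Then it is realized by one or two affine classes in $\mathcal V_{2,2}$, and by exactly one if $\mu^2\ne4\kappa^3\delta$. The condition on $(\delta,\kappa,\mu)$ cannot be dropped.*

**Theorem 5.** *Consider quadratic holomorphic self-maps of $\mathbb P^2$ with simple fixed points.*

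*(a) A generic such map is determined up to conjugacy by the multipliers at its fixed points.*

*(b) Seven pairs of numbers are the multipliers of such a map if and only if they satisfy the criterion of Proposition 9.*

Apart from one degenerate case, that criterion asks for a common root of three explicit binary forms, away from the roots of a fourth.

For $n\ge3$ we obtain the $H_i$ as minimal polynomials, not in closed form. We do not decide whether the full set of spectra then determines a generic field uniquely.

## 2. Proof of Theorem 1

Like Gorbovickis and Taflin, we compute near a product. At a product the differential has corank $m(m-1)$. We recover the missing directions as rescaled limits of deformations that fix all the zeros.

Let $q$ be a polynomial of degree $n$ with simple roots $\xi_0,\dots,\xi_{n-1}$, and put $a_\nu=q'(\xi_\nu)$. The derivative of $a_\nu$ along $q+\varepsilon h$ is
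$$D_q(h)_\nu=\Big(h'-\frac{q''}{q'}h\Big)(\xi_\nu)=a_\nu^2\operatorname{Res}_{\xi_\nu}\frac{h}{q^2}.$$
Put $r_0=r_1=n-1$, and $r_j=n-j+1$ for $2\le j\le n$.

**Lemma 6.** *(a) If $\deg h\le n$, then $\sum_\nu D_q(h)_\nu/a_\nu^2=0$.*

*(b) For generic $q$ and $0\le j\le n$, any $r_j$ of the functionals $D_q(\cdot)_\nu$ are linearly independent on polynomials of degree $\le n-j$.*

*Proof.* Part (a) is the residue theorem.

Suppose $\deg h\le n$ and $D_q(h)=0$. Then $h/q^2$ has a rational primitive $k/q$ vanishing at infinity, with $k$ a polynomial. Since $h/q^2=O(x^{-n})$, we have $\deg k\le1$. So the kernel of $D_q$ is spanned by $q'$ and $xq'-q$, which have degrees $n-1$ and $n$.

Hence $D_q$ has rank $r_j$ on polynomials of degree $\le n-j$, and some $r_j$ of the functionals are generically independent. The space of polynomials with ordered roots is irreducible and is preserved by permutations of the roots. So the same holds for any $r_j$ of them. ∎

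### The base point

Take $v_0=\sum_i q_i(x_i)\partial_i$, where $q_i$ has degree $n$ and simple roots $\xi_{i,\nu}$. Put $a_{i,\nu}=q_i'(\xi_{i,\nu})$. The zeros of $v_0$ are indexed by $\gamma\in\{0,\dots,n-1\}^m$, and the eigenvalues at the zero $\gamma$ are $a_i(\gamma)=a_{i,\gamma_i}$.

Let $e_l$ be the unit multi-indices. Put $\nu_*=0$ if $m=2$, and $\nu_*=2$ if $m\ge3$. We choose the $q_i$ so that:

1. each $q_i$ satisfies Lemma 6(b);
2. $a_{i,\nu}\ne a_{j,\nu'}$ whenever $i\ne j$;
3. for each $i$, the matrix $\big(1/(a_{i,\nu_*}-a_j(e_l))\big)_{j,l\ne i}$ is invertible.

All three conditions hold generically. For the third, fix $i$ and order the roots so that $a_{j,0}\ne a_{j,1}$ for $j\neq i$. This is possible since $\sum_\nu 1/a_{j,\nu}=0$. Now rescale the $q_j$ so that $a_{j,1}\to a_{i,\nu_*}$. The diagonal entries tend to infinity and the others stay bounded.

Let
$$S=\{\gamma\in\{0,\dots,n-1\}^m:\ 1\le|\gamma|\le n\},$$
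so that $|S|=s$. By condition 2, the eigenvalues continue to a holomorphic map $\Psi=(a_i(\gamma))_{i,\,\gamma\in S}$ from a neighbourhood of $v_0$ to $\mathbb C^{ms}$. For $l\ne i$ define linear forms on $\mathbb C^{ms}$ by
$$\rho_{il}(\dot a)=\sum_{\nu=0}^{n-1}\frac{\dot a_i(e_l+\nu e_i)}{a_{i,\nu}^2}.$$
They have disjoint supports, so their common kernel $K$ has dimension $m(s-m+1)$.

### Step 1: the image of $d\Psi(v_0)$ is $K$

The simple eigenvalues of a diagonal matrix vary to first order like its diagonal entries. So in the direction $w=\sum w_i\partial_i$,
$$\dot a_i(\gamma)=\Big(\partial_iw_i-\frac{q_i''}{q_i'}\,w_i\Big)(\xi_{1,\gamma_1},\dots,\xi_{m,\gamma_m}).\tag{2}$$
By Lemma 6(a), the image lies in $K$.

Fix $i$. Partition $S$ into lines $S_\beta$ according to $\beta=(\gamma_l)_{l\ne i}$. Then $|S_\beta|=r_{|\beta|}$, except for the $m-1$ lines with $|\beta|=1$, which have $r_1+1$ points. Hence $\sum_\beta r_{|\beta|}=s-m+1$.

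Consider the directions
$$w=h(x_i)\prod_{l\ne i}\prod_{\nu<\beta_l}(x_l-\xi_{l,\nu})\,\partial_i,\qquad \deg h\le n-|\beta|.$$
For these, $\dot a_j=0$ when $j\neq i$. The vector $\dot a_i$ vanishes on $S_{\beta'}$ unless $\beta'\ge\beta$ coordinatewise. On $S_\beta$ it equals $D_{q_i}(h)$ times a nonzero constant.

This system is block triangular, and by Lemma 6(b) its diagonal blocks have ranks $r_{|\beta|}$. Summing over $\beta$ and $i$ shows that $d\Psi(v_0)$ has rank at least $\dim K$.

### Step 2: the missing directions

Let $h_i(x)=\prod_{\nu\ne\nu_*}(x-\xi_{i,\nu})$, and let $U_i$ be a primitive of $h_i$. Define a field of degree $n$ by
$$v_\varepsilon=\sum_jP_j\partial_j,\qquad P_j=q_j(x_j)+\varepsilon\sum_{i\ne j}U_i(x_i).$$
For $i\ne j$ and small $\varepsilon\neq0$, deform $v_\varepsilon$ in the direction $\varepsilon^{-1}P_j\partial_i$. The zeros do not move. The Jacobian matrix $A$ at a zero varies by $\varepsilon^{-1}E_{ij}A$, where $E_{ij}$ is the matrix unit.

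The off-diagonal entries of $A$ are $O(\varepsilon)$, and $A_{ji}=\varepsilon h_i(x_i)$. Differentiating $\frac1k\operatorname{tr}A^k$ therefore gives, for $k=1,\dots,m$,
$$\sum_l a_l^{k-1}\dot a_l=\varepsilon^{-1}(A^k)_{ji}=h_i(x_i)\,\frac{a_i^k-a_j^k}{a_i-a_j}+O(\varepsilon).$$
We solve this Vandermonde system. As $\varepsilon\to0$, the vector $d\Psi(v_\varepsilon)(\varepsilon^{-1}P_j\partial_i)$ converges to the vector $Y_{ij}$ given at each zero by
$$\dot a_i=\frac{a_i\,h_i(x_i)}{a_i-a_j},\qquad \dot a_j=-\frac{a_j\,h_i(x_i)}{a_i-a_j},\qquad \dot a_l=0\quad(l\ne i,j).$$

The vector $Y_{ij}$ is supported on the points with $\gamma_i=\nu_*$. The points occurring in $\rho_{jl}$ have $\gamma_i=1$ if $m=2$, and $\gamma_i\in\{0,1\}$ if $m\ge3$. Hence $\rho_{kl}(Y_{ij})=0$ for all $k\ne i$. On the other hand,
$$\rho_{il}(Y_{ij})=\frac{h_i(\xi_{i,\nu_*})}{a_{i,\nu_*}}\cdot\frac1{a_{i,\nu_*}-a_j(e_l)}.$$
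By condition 3, the $Y_{ij}$ span $\mathbb C^{ms}/K$.

### Conclusion

Steps 1 and 2 give $ms$ vectors in the image of $d\Psi(v_\varepsilon)$ that converge to a basis. So $d\Psi(v_\varepsilon)$ is onto for small $\varepsilon\ne0$. Since $\mathcal V_{m,n}$ is irreducible and the zeros may be ordered arbitrarily, the spectra at any $s$ zeros are algebraically independent.

By Bézout's theorem the zeros do not lie in a hyperplane. So the affine group acts freely on $\mathcal V_{m,n}$, with orbits of dimension $m(m+1)=\dim\mathcal V_{m,n}-ms$. A generic fibre of the dominant map $\mathcal V_{m,n}\to\mathbb C^{ms}$ is therefore a finite union of orbits. An invariant rational function takes finitely many values on such a fibre, so it is algebraic over the $ms$ spectral functions. ∎

## 3. Proof of Theorem 2

The relations (1) can be solved for $d_N,t_N,\sigma_1,\sigma_n$. This identifies $\mathcal A/J_n$ with a localization of the polynomial ring $B[u]$, which has dimension $2s+(n-1)^2$. Exactly $2(N-1-s)=(n-1)(n-2)$ of the $u_i$ are finite spectral variables.

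Let $\mathfrak p=I_n\cap B[u]$. By Theorem 1, $\mathfrak p\cap B=0$, and modulo $\mathfrak p$ every $u_i$ is algebraic over $B$. So $\mathfrak p$ has height $(n-1)^2$ and generates a maximal ideal of $\operatorname{Frac}(B)[u]$.

This maximal ideal is generated by polynomials $H_i$, where $H_i$ lifts the minimal polynomial of $u_i$ over $\operatorname{Frac}(B)(u_1,\dots,u_{i-1})$. Express finitely many generators of $\mathfrak p$ in terms of the $H_i$. Then take $\Theta$ to be a common denominator of these expressions and of the $H_i$. The last assertion is part of Theorem 1. ∎

## 4. Proof of Theorem 3

For $q$ as in Lemma 6, put $L_k(q)=\sum_\nu a_\nu^{k-2}q''(\xi_\nu)$. The derivative of $\sum a_\nu^k$ along $q+c$, with $c$ constant, is $-kL_k(q)$. For $q=x^n-x$ we have
$$\sum_\nu a_\nu^k=\pi_k:=(-1)^k+(n-1)^{k+1}.$$
This is nonzero when $n\ge3$ and $k\ne-1$.

**Lemma 7.** *Let $n\ge3$. If $k\ge3$ or $k\le-2$, then $L_k\not\equiv0$.*

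*Proof.* For $k\ge3$, let $q\to x^{n-1}(x-1)$. The contributions of the roots near $0$ tend to $0$, so $L_k(q)\to2(n-1)$.

For $k\le-2$, the sum $\sum a_\nu^k$ for $x^n-x+c$ tends to $0$ as $c\to\infty$. It equals $\pi_k\neq0$ at $c=0$, so it is not constant. ∎

The "if" part of Theorem 3 is (1). For the converse, put $\Phi(v)=\sum f(t_k,d_k)$. The $\lambda_j$ depend only on the top-degree part of $v$, up to a scalar. So $\Phi$ is invariant under $v\mapsto zv$, and its derivative vanishes in all directions of degree $<n$. By continuity, this holds wherever $\Phi$ is defined.

Put $\varphi(a,b)=f(a+b,ab)$. This function is symmetric and holomorphic outside an algebraic curve $C$.

**Step 1: $\varphi$ is a Laurent polynomial.** For all but finitely many $b$, rescaling a fixed polynomial gives a polynomial $\tilde q$ of degree $n$ with the following properties. Its roots $\eta_j$ are simple, $\tilde q'(\eta_0)=b$, and no line $\mathbb C\times\{\tilde q'(\eta_j)\}$ lies in $C$. Let $\ell$ be the polynomial of degree $n-1$ equal to $1$ at $\eta_0$ and to $0$ at the other $\eta_j$.

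Write $\varphi(a,b)=\sum_k c_ka^k$ for small $a\ne0$. For any $q$ and small $z\ne0$, the function $\Phi$ is defined at the field $(zq(x),\tilde q(y))$. We differentiate there in the direction $\ell(y)\partial_x$. Formula (2) gives
$$0=\sum_\nu\varphi_a(za_\nu,b)\frac{q''(\xi_\nu)}{a_\nu}=\sum_k kc_kz^{k-1}L_k(q).$$
By Lemma 7, $c_k=0$ unless $-1\le k\le2$.

So $a\varphi(a,b)$ is a polynomial of degree at most 3 in $a$, for all but finitely many $b$. Symmetry and Lagrange interpolation now give
$$\varphi=\sum_{-1\le k,l\le2}c_{kl}\,a^kb^l,\qquad c_{kl}=c_{lk}.$$

**Step 2: the terms of positive degree vanish.** By scaling invariance, the terms with $k+l>0$ together contribute $0$ to $\Phi$. Take $q=x^n-x$ and evaluate at $(z_1q(x),z_2q(y))$. This gives
$$\sum_{k+l>0}c_{kl}\,\pi_k\pi_l\,z_1^kz_2^l=0.$$
So $c_{kl}=0$ whenever $k,l\ge0$ and $k+l>0$.

The only term of positive degree left is $c_{2,-1}(a^2/b+b^2/a)$. Differentiate $\sum(a^2/b+b^2/a)$ at $(x^n-x,\tilde q(y))$, with $\tilde q$ generic, in the direction $x\ell(y)\partial_x$. By (2) and Lemma 6(a), the result is
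$$\frac2{\tilde q'(\eta_0)}\sum_\nu\big(a_\nu-\xi_\nu q''(\xi_\nu)\big)=-\frac{2\,(1+(n-1)^3)}{\tilde q'(\eta_0)}\ne0 .$$
Hence $c_{2,-1}=0$. The remaining terms span $1,\ 1/d,\ t/d,\ t^2/d$, so $f$ has the stated form.

**Step 3: the function $g$.** Put $\tilde g=g-c_3/\lambda$. By (1), $\sum\tilde g(\lambda_j)$ is constant.

Every generic $\lambda$ with $\sum\lambda_j=1$ occurs. Indeed, if $F/G=\sum\lambda_j/(w-w_j)$, then $\deg(wF-G)\le n$, so $F$ and $G$ come from a top-degree part. Since $n+1\ge3$, differentiation gives $\tilde g'(\lambda_1)=\tilde g'(\lambda_2)$ for independent $\lambda_1,\lambda_2$. So $\tilde g$ is affine. ∎

## 5. Proof of Theorem 4

### A normal form

The pencil spanned by two coprime binary quadratic forms contains two independent squares. After a linear change of coordinates and a translation, every $v\in\mathcal V_{2,2}$ therefore has the form
$$v=\begin{pmatrix}m_{11}&m_{12}\\ m_{21}&m_{22}\end{pmatrix}\begin{pmatrix}x^2-by-c\\ y^2-b'x-c'\end{pmatrix},\qquad \Delta=m_{11}m_{22}-m_{12}m_{21}\ne0.\tag{3}$$
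Put $J=4xy-bb'$. Then
$$\det Dv=\Delta J,\qquad \operatorname{tr}Dv=2m_{11}x+2m_{22}y-(m_{21}b+m_{12}b').$$

Let $[h]=\sum_k h(p_k)/J(p_k)$. Euler–Jacobi gives $[1]=[x]=[y]=0$, and $[J]=4$ gives $[xy]=1$. The equations $x^2=by+c$ and $y^2=b'x+c'$ then give
$$[x^2]=[y^2]=[x^2y]=[xy^2]=0,\quad [x^3]=b,\quad [y^3]=b',\quad [x^2y^2]=bb'.$$
In particular $[xJ]=[yJ]=0$, so $\sum p_k=0$, and $\sum J(p_k)=[J^2]=8bb'$. Therefore
$$\tau=-(m_{21}b+m_{12}b'),\quad \delta=\Delta bb',\quad \kappa=\frac{m_{11}m_{22}}\Delta,\quad \mu=\frac{m_{11}^3b+m_{22}^3b'}\Delta.\tag{4}$$

At infinity, $F=m_{11}+m_{12}w^2$ and $G=m_{12}w^3-m_{22}w^2+m_{11}w-m_{21}$. Since $m_{12}m_{21}=\Delta(\kappa-1)$, the formula for the discriminant of a cubic gives
$$-\frac{\operatorname{Disc}G}{\Delta^2}=4\,\frac{m_{11}^3m_{12}+m_{22}^3m_{21}}{\Delta^2}+8\kappa^2-36\kappa+27.\tag{5}$$
If $m_{12}\ne0$, the products over the roots of $G$ are
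$$\prod F(w_j)=\frac{\Delta^2}{m_{12}},\qquad \prod G'(w_j)=-\frac{\operatorname{Disc}G}{m_{12}}.$$
So the quantity (5) equals $\Lambda^{-1}$, and by continuity this also holds when $m_{12}=0$. Thus
$$\omega=\frac{m_{11}^3m_{12}+m_{22}^3m_{21}}{\Delta^2}.$$

Give $\mathbb C^2$ the nondegenerate symmetric form $(\alpha,\beta)\cdot(\alpha',\beta')=(\alpha\beta'+\beta\alpha')/\Delta$, and put
$$X=(m_{21},m_{12}),\qquad Y=\Delta^{-1}(m_{11}^3,m_{22}^3),\qquad Z=\Delta\,(b',b).$$
The matrix defining $\Gamma$ is exactly the Gram matrix of $X,Y,Z$. Three vectors in a plane are linearly dependent, so $\Gamma\in I_2$.

### Proof of (b)

As in [R], we first locate the zeros. There is an affinely spanning quadruple $p_1,\dots,p_4$ with $\sum p_k/d_k=0$, and it is unique up to affine maps. No three of its points are collinear, since all coefficients of this affine relation are nonzero. By Euler–Jacobi, it is the zero set of any field realizing the data.

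Put the pencil of conics through these points in the form used in (3). The affine relation is unique up to a scalar, so $d_k=\Delta J(p_k)$ for some $\Delta\ne0$. Since $\sum t_k/d_k=0$, the $t_k$ are the values of a unique affine function, which we write as $2m_{11}x+2m_{22}y+\tau$.

So the finite spectra determine $\Delta$, $Y$ and $Z$, and the formulas (4) for $\delta,\kappa,\mu$ hold. The realizations correspond to the solutions $X$ of
$$X\cdot X=2(\kappa-1),\qquad X\cdot Y=\omega,\qquad X\cdot Z=-\tau.\tag{6}$$
Indeed, the first and third equations give the right finite spectra. By (5), the second gives $\operatorname{Disc}G\ne0$ and the right $\Lambda$. Then (1) gives the right $\sigma_1$ and $\sigma_2$.

Suppose $\mu^2\ne4\kappa^3\delta$. Then $Y,Z$ is a basis, and the two linear equations in (6) have a unique solution $X$. The Gram determinant of $X,Y,Z$ vanishes, and it is an affine function of $X\cdot X$ with nonzero slope. Comparing with $\Gamma=0$ gives the first equation.

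Suppose instead $\mu^2=4\kappa^3\delta$. The Gram matrix of $Y,Z$ is singular, and it is nonzero by hypothesis. So $Y=\alpha e$ and $Z=\beta e$, with $e\cdot e=2$ and $(\alpha,\beta)\ne0$. Then $\Gamma=(\beta\omega+\alpha\tau)^2$. Hence the two linear equations are compatible and determine $X\cdot e$. The first equation then has one or two solutions for the component of $X$ in $e^\perp$.

Finally, take $t=0$ and $d=(1,1,-1,-1)$. Then $\Gamma=0$ for every $\Lambda$. But $Y=0$, so (6) forces $\Lambda=1/27$. Thus the hypothesis on $(\delta,\kappa,\mu)$ is needed.

### Proof of (a)

We have $\mathcal A/J_2=R[\Lambda^{\pm1}]$, where $R$ is a localization of $B$. This ring is factorial, so by Theorem 2, $I_2/J_2=(H)$ for a prime element $H$.

The locus $\delta=\kappa=0$ has codimension at least 2. Indeed $\delta\not\equiv0$, and for fixed $d$ the nondegenerate quadratic form $8\kappa=\sum t_k^2/d_k$ cannot vanish on the hyperplane $\sum t_k/d_k=0$ of $\mathbb C^4$. By (b), $\Gamma$ and $H$ therefore have the same zero set. So $\Gamma$ is a unit times $H^j$ for some $j\ge1$.

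The discriminant of $\Gamma$ with respect to $\omega$ is
$$\big(\tau^2-4(\kappa-1)\delta\big)\big(\mu^2-4\kappa^3\delta\big)=\frac{(m_{21}b-m_{12}b')^2\,(m_{11}^3b-m_{22}^3b')^2}{\Delta^2}\not\equiv0.$$
So $\Gamma$ is squarefree in $\operatorname{Frac}(R)[\Lambda^{\pm1}]$. In that ring $H$ is not a unit, because $I_2\cap B=0$. Hence $j=1$. ∎

## 6. Proof of Theorem 5

A quadratic self-map $f$ of $\mathbb P^2$ lifts to a homogeneous quadratic map $F$ of $V=\mathbb C^3$ with $F^{-1}(0)=\{0\}$. Assume its seven fixed points are simple. Each has a unique lift $p_k\ne0$ with $F(p_k)=p_k$.

In this section $t_k,d_k$ denote the trace and determinant of $I-Df$ at the $k$-th fixed point. They carry the same information as the multipliers. The eigenvalues of $DF(p_k)$ are $2$ and the two multipliers, so $\operatorname{div}F(p_k)=4-t_k$.

### Realization

Let $(t_k,d_k)_{k\le7}$ be any data with $d_k\ne0$. Equip $\mathbb C^7$ with the coordinatewise product, its unit $\mathbf 1$, and the form $\langle u,u'\rangle=\sum u_ku_k'/d_k$. Put
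$$W=\mathbf 1^\perp,\qquad g=(4-t_k)_k.$$

Call a three-dimensional subspace $L\subset W$ *admissible* if multiplication maps $\operatorname{Sym}^2L$ isomorphically onto $W$. In that case the inclusion $L\subset W\cong\operatorname{Sym}^2L$ defines a homogeneous quadratic map $F_L$ of $L^*$. Its divergence is an element of $L$.

**Lemma 8.** *The data are realized if and only if $\langle\mathbf 1,\mathbf 1\rangle=1$ and $\operatorname{div}F_L=g$ for some admissible $L$. Every realizing $F$ is conjugate to $F_L$, where*
$$L=L(F)=\{(h(p_k))_k:\ h\in V^*\}.$$

*Proof.* Suppose $F$ realizes the data. The field $x-F(x)$ has the eight simple zeros $0,p_1,\dots,p_7$, with Jacobian determinants $1,-d_1,\dots,-d_7$. Euler–Jacobi gives
$$\sum_k h(p_k)/d_k=h(0)\qquad\text{for }\deg h\le2.$$
So $\langle\mathbf 1,\mathbf 1\rangle=1$, and the value vectors of linear and quadratic forms lie in $W$.

By Max Noether's theorem, a quadratic form vanishing at all the $p_k$ is a combination $\sum c_i(x_i-F_i)$ with constant coefficients. Its linear part vanishes, so it is zero. Hence $L(F)$ is admissible. The equations $F(p_k)=p_k$ identify $F$ with $F_L$, and $\operatorname{div}F_L=g$.

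Conversely, let $L$ be as in the statement. Let $p_k\in L^*$ be the $k$-th coordinate functional, so that $F_L(p_k)=p_k$. Up to a scalar, the only linear relation among the $p_k^2$ is $\sum p_k^2/d_k=0$. So any six of the points $[p_k]$ impose independent conditions on conics. In particular they are distinct, no four are collinear, and no six lie on a conic.

The map $F_L$ defines a section of $T_{\mathbb P^2}(1)$ that vanishes exactly where $x\wedge F_L(x)=0$. This section is nonzero: otherwise $F_L=h(x)x$ with all $h(p_k)=1$, which would give $\mathbf 1\in L\subset W$.

Suppose the zero set has a divisorial part of degree $e\ge1$. Dividing by its equation gives a section of $T_{\mathbb P^2}(1-e)$ with isolated zeros, so $e\le2$. This section has at most $3$ zeros if $e=1$, and one zero if $e=2$. Then four of our points are collinear or six lie on a conic, which is impossible.

So the zeros are isolated. There are $c_2(T_{\mathbb P^2}(1))=7$ of them with multiplicity, so they are exactly the $[p_k]$ and are simple. Thus $F_L$ vanishes only at $0$ and defines a self-map with simple fixed points.

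Let $(t_k',d_k')$ be its data. By the first part of the proof, $\sum p_k^2/d_k'=0$ and $\sum1/d_k'=1$. Hence $d'=d$. Finally, $\operatorname{div}F_L=g$ gives $t'=t$. ∎

An admissible subspace is isotropic. So the lemma recovers the three known relations
$$\langle\mathbf 1,\mathbf 1\rangle=1,\qquad\langle\mathbf 1,g\rangle=0,\qquad\langle g,g\rangle=0.\tag{7}$$

Assume (7) and $g\neq0$. The quadratic space $(W\cap g^\perp)/\mathbb Cg$ is nondegenerate of dimension 4. Choose $e_1,\dots,e_4\in W\cap g^\perp$ so that $\sum\alpha_ie_i$ has square length $\alpha_1\alpha_4-\alpha_2\alpha_3$.

The isotropic three-dimensional subspaces of $W$ containing $g$ form two families. The first consists of the spans of $g,y,z$, where
$$y=\zeta_0e_1+\zeta_1e_2,\qquad z=\zeta_0e_3+\zeta_1e_4,\qquad[\zeta_0:\zeta_1]\in\mathbb P^1.$$
The second is obtained by exchanging $e_2$ and $e_3$.

Use the first six coordinates on $W$, and put
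$$D=\det(g^2,\,gy,\,gz,\,y^2,\,yz,\,z^2).$$
Write $D[u\to u']$ for this determinant with the column $u$ replaced by $u'$. Define binary forms in $\zeta$, of degrees $8,7,7$:
$$\begin{aligned}
R_0&=2D[g^2\to g]+D[gy\to y]+D[gz\to z]-D,\\
R_1&=D[gy\to g]+2D[y^2\to y]+D[yz\to z],\\
R_2&=D[gz\to g]+D[yz\to y]+2D[z^2\to z].
\end{aligned}$$

**Proposition 9.** *Data with all $d_k\ne0$ and $g\ne0$ are realized if and only if (7) holds and, for one of the two families, $R_0,R_1,R_2$ have a common root that is not a root of $D$. If $g=0$, the criterion is Lemma 8.*

*Proof.* The span $L$ of $g,y,z$ is admissible exactly when $D\ne0$. Use $g,y,z$ as coordinates on $L^*$. By Cramer's rule, the coefficient of the monomial $u$ in the $u'$-component of $F_L$ is $D[u\to u']/D$. Hence
$$D\cdot(\operatorname{div}F_L-g)=R_0\,g+R_1\,y+R_2\,z.$$
Now apply Lemma 8. ∎

This proves Theorem 5(b).

### Generic uniqueness

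We recover $L(F)$ from the tangent space to the variety of multipliers. This is the strategy of the generic Torelli theorems of Carlson–Griffiths and Donagi [D].

Let $\mathcal E$ be the smooth 18-dimensional variety of maps $F$ as above, with ordered fixed points. Let $\Psi=(t_k,d_k)_k:\mathcal E\to\mathbb C^{14}$. The group $GL_3$ acts freely on $\mathcal E$ by conjugation, and $\Psi$ is invariant.

The numbers $\beta_k=t_k^2/d_k$ are the Baum–Bott indices of the degree-two foliation of $\mathbb P^2$ defined by $F$. A generic foliation of degree two arises in this way. Lins Neto and Pereira [LP] proved that the Baum–Bott map on foliations of degree $e\ge2$ has generic rank $e^2+e$. So $\beta=(\beta_k)$ has rank 6 on a dense invariant Zariski open set $\mathcal E^\circ\subset\mathcal E$.

For $h\in V^*$, the deformation $F+\varepsilon h(x)x$ does not move the fixed points in $\mathbb P^2$. It multiplies $I-Df$ at $[p_k]$ by $1/(1+\varepsilon h(p_k))$. So it preserves $\beta$, and
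$$\dot d_k/d_k=-2h(p_k).$$

At $F\in\mathcal E^\circ$, the kernel of $d\beta$ has dimension 12. It contains the 9-dimensional tangent space to the orbit, which $d\Psi$ kills. It also contains the three-dimensional space of directions $h(x)x$, on which $d\Psi$ is injective. So it is the direct sum of these two spaces. Since $\ker d\Psi\subset\ker d\beta$, the map $d\Psi$ has rank 9, and
$$L(F)=\big\{(\dot d_k/d_k)_k:\ (\dot t,\dot d)\in\operatorname{im}d\Psi(F),\ \ \dot\beta_k=0\text{ for all }k\big\}.\tag{8}$$

The closure $\mathcal X$ of $\Psi(\mathcal E)$ has pure dimension 9. Its singular locus has dimension at most 8. So does $\Psi(\mathcal E\setminus\mathcal E^\circ)$, because $\mathcal E\setminus\mathcal E^\circ$ has dimension at most 17 and is a union of 9-dimensional orbits. For generic $F$, the point $\Psi(F)$ avoids both sets.

Now let $\Psi(F')=\Psi(F)$. Then $F'\in\mathcal E^\circ$, and the images of $d\Psi(F)$ and $d\Psi(F')$ both equal the tangent space to $\mathcal X$ at this point. By (8), $L(F')=L(F)$. By Lemma 8, $F'$ is conjugate to $F$. This proves Theorem 5(a). ∎
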